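\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem*{question}{Question}
\newtheorem{OldTheorem}{Theorem}
\renewcommand{\theOldTheorem}{\Alph{OldTheorem}}

\newcommand{\ZT}{\mathbb T}
\newcommand{\ZR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ZI}{\mathbb I}
\newcommand{\br}{\mathbf r}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\OSC}{OSC}

\begin{document}

\title[Exact conditions for tangential convergence]{On exact conditions for tangential convergence of convolution integrals with general kernels}
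\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary approximate identity on the circle we find the necessary and sufficient condition for almost everywhere $\lambda(r)$-convergence in $L^p$, $1\le p\le\infty$. For $1<p<\infty$ this answers a question of Safaryan. The result follows from a dichotomy for a single non-constant integrable function: either convergence holds almost everywhere for all of its rearrangements, or a generic rearrangement diverges at every point. We give a criterion deciding between the two cases, and a two-sided rearrangement estimate for the maximal operator. Exact conditions follow for all Orlicz spaces and, for the square root of the Poisson kernel, for the Lorentz spaces $L^{p,\nu}$ with $\nu>p$.
\end{abstract}

\maketitle

\section{Introduction}

The study of approach regions goes back to the following result from \cite{Fat}.

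\begin{OldTheorem}[Fatou, 1906]
The Poisson integral of a function $f\in L^1(\ZT)$ tends non-tangentially to $f(x)$ at almost every point $x$ of the circle $\ZT=\ZR/2\pi\ZZ$.
\end{OldTheorem}

Littlewood \cite{Lit} showed that this fails along tangential curves, although Nagel and Stein \cite{NaSt} later found that certain tangential sequences can be allowed. Other kernels do admit tangential curves. The model example is the normalized square root of the Poisson kernel $P_r$,
\[
P_r^{(1/2)}(x)=P_r(x)^{1/2}\Big/\int_\ZT P_r(t)^{1/2}\,dt .
\]
Its convergence regions in $L^p$ were determined by Sj\"ogren \cite{Sj1,Sj2} and R\"onning \cite{Ron}; for finite $p$ their width is $(1-r)\log^p\frac1{1-r}$. Katkovskaya and Krotov \cite{KaKr} proved strong type estimates for this kernel, and Brundin treated weak $L^p$ \cite{Bru1} and two classes of Orlicz spaces \cite{Bru2}.

We work in the general setting of Karagulyan and Safaryan \cite{KS,Thesis}. Functions are real-valued, and for $x\in\ZT$ we write $|x|$ for the distance from $x$ to $0$.

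\begin{definition}
Let $\varphi_r$, $0<r<1$, be bounded measurable functions on $\ZT$, and put $\varphi_r^*(x)=\sup_{|t|\ge|x|}|\varphi_r(t)|$. They form an approximate identity if
\begin{itemize}
\item[$\Phi1.$] $\lim_{r\to1}\int_\ZT\varphi_r=1$;
\item[$\Phi2.$] $\lim_{r\to1}\varphi_r^*(x)=0$ for every $x\ne0$;
\item[$\Phi3.$] $C_\varphi=\sup_r\|\varphi_r^*\|_1$ is finite.
\end{itemize}
\end{definition}

Throughout the paper $\{\varphi_r\}$ is an arbitrary approximate identity, and $\lambda:(0,1)\to(0,\pi]$ is an arbitrary function with $\lambda(r)\to0$ as $r\to1$. Put $\lambda(r,x)=[x-\lambda(r),x+\lambda(r)]$ and
\[
\Phi_r(y,f)=\int_\ZT\varphi_r(y-u)f(u)\,du,\qquad
\Phi^*_\lambda(x,f)=\sup_{0<r<1}\ \sup_{y\in\lambda(r,x)}|\Phi_r(y,f)|.
\]
The integrals $\Phi_r(\cdot,f)$ are $\lambda(r)$-convergent at $x$ if $\Phi_r(y,f)$ has a finite limit as $r\to1$, $y\in\lambda(r,x)$. Otherwise they are $\lambda(r)$-divergent at $x$. We say that $\lambda$ is \emph{admissible} for a class $X\subset L^1(\ZT)$ if, for every $f\in X$, this limit exists and equals $f(x)$ almost everywhere. The letter $q$ always denotes the exponent conjugate to $p$. The first chapter of \cite{Thesis} is built around the following problem.

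\begin{question}
Given $\{\varphi_r\}$ and $1\le p\le\infty$, exactly which functions $\lambda$ are admissible for $L^p(\ZT)$?
\end{question}

The known answers are collected in the next two theorems.

\begin{OldTheorem}[Karagulyan and Safaryan, \cite{KS,Thesis}]
The function $\lambda$ is admissible for $L^1$ if and only if $\limsup_{r\to1}\lambda(r)\|\varphi_r\|_\infty<\infty$. If the kernels are non-negative, even and decreasing on $[0,\pi]$, then $\lambda$ is admissible for $L^\infty$ if and only if
\[
\lim_{\delta\to0}\limsup_{r\to1}\int_{|t|\le\delta\lambda(r)}\varphi_r(t)\,dt=0.
\]
\end{OldTheorem}

\begin{OldTheorem}[Safaryan, \cite{Saf,Thesis}]
Let $1<p<\infty$ and $\varphi_*(r)=\sup_x|x|\varphi_r^*(x)$. Each of the conditions
\[
\limsup_{r\to1}\lambda(r)\|\varphi_r\|_\infty\varphi_*(r)^{p-1}<\infty,\qquad
\limsup_{r\to1}\lambda(r)\|\varphi_r\|_q^p<\infty
\]
makes $\lambda$ admissible for $L^p$. The first one is also necessary, provided that
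\[
\liminf_{r\to1}\frac1{\varphi_*(r)}\int_{|t|\le\varphi_*(r)/\|\varphi_r\|_\infty}|\varphi_r(t)|\,dt>0.
\]
\end{OldTheorem}

The second condition is due to Carlsson \cite{Car}, who proved its sufficiency for non-negative kernels with regular level sets, and obtained optimality within a narrower class. The exact condition for general kernels is left open in the final section of \cite{Saf}. Our first theorem answers the Question for every $p$, with no restriction on the kernels. Denote
\[
\Lambda_p=\limsup_{r\to1}\lambda(r)^{1/p}\|\varphi_r\|_q\quad(p<\infty),\qquad
\Lambda_\infty=\lim_{\delta\to0}\limsup_{r\to1}\int_{|t|\le\delta\lambda(r)}|\varphi_r(t)|\,dt.
\]

\begin{theorem}\label{T-Lp}
{\rm(a)} Let $1\le p<\infty$. Then $\lambda$ is admissible for $L^p$ if and only if $\Lambda_p<\infty$. If $\Lambda_p=\infty$, some non-negative $f\in L^p(\ZT)$ satisfies
\begin{equation}\label{blowup}
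\limsup_{r\to1,\ y\in\lambda(r,x)}|\Phi_r(y,f)|=\infty\quad\text{for every }x\in\ZT.
\end{equation}

{\rm(b)} The function $\lambda$ is admissible for $L^\infty$ if and only if $\Lambda_\infty=0$, and then convergence holds at every Lebesgue point. If $\Lambda_\infty>0$, there is a set $E$, of any prescribed measure in $(0,2\pi)$, such that $\Phi_r(\cdot,\ZI_E)$ is $\lambda(r)$-divergent everywhere.
\end{theorem}

We shall in fact solve the problem for each distribution of values separately, and hence for every rearrangement-invariant class. At this level of generality it is not enough to test the kernels one at a time. Let $f\dn$ be the non-increasing rearrangement of $|f|$, extended by zero to $(0,\infty)$.

\begin{definition}
A string is a finite sequence $\br=(r_1,\dots,r_N)$ of points of $(0,1)$, with repetitions allowed. Its length is $\ell(\br)=\sum_j\lambda(r_j)$. We denote by $\psi_\br$ the non-increasing function on $(0,\infty)$ whose distribution function is
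\[
d_\br(t)=\sum_{j=1}^N\big|\{x\in\ZT:\ \lambda(r_j)|\varphi_{r_j}(x)|>t\}\big|,\qquad t>0.
\]
The set of strings with $\ell(\br)\le\pi$ and all $r_j>\tau$ is denoted by $\cS_\tau$.
\end{definition}

The inequality $\ell(\br)\le\pi$ says that arcs $\lambda(r_j,x_j)$ can be laid on the circle without overlapping. For $f\in L^1(\ZT)$ and $A\ge0$ put
\[
J_A(f,\br)=\int_0^\infty f\dn(s)\,(\psi_\br(s)-A)_+\,ds,\qquad
\Pi(f)=\inf_{A>0,\ 0<\tau<1}\ \sup_{\br\in\cS_\tau}J_A(f,\br).
\]
The supremum is non-increasing in $A$ and in $\tau$, so the infimum is a limit as $A\to\infty$, $\tau\to1$. Apart from $\lambda$, the number $\Pi(f)$ depends only on the distribution functions of $|f|$ and of the kernels $|\varphi_r|$.

Let $\cE(f)$ be the set of \emph{rearrangements} of $f$, that is, of functions $g$ with $|\{g>t\}|=|\{f>t\}|$ for all real $t$. It is closed in $L^1(\ZT)$, and so is a complete metric space. The next two theorems are the main result of the paper.

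\begin{theorem}\label{T-conv}
For every $f\in L^1(\ZT)$ and $t>0$,
\[
\Big|\Big\{x\in\ZT:\ \limsup_{r\to1,\ y\in\lambda(r,x)}|\Phi_r(y,f)-f(x)|>t\Big\}\Big|\le\frac{20\,\Pi(f)}t .
\]
In particular, if $\Pi(f)=0$, then $\lambda$ is admissible for $\cE(f)$.
\end{theorem}

\begin{theorem}\label{T-div}
Let $f\in L^1(\ZT)$ be non-constant and $\Pi(f)>0$. Then there is $\gamma>0$ such that all $g$ in a dense $G_\delta$ subset of $\cE(f)$ satisfy
\[
\limsup_{r\to1}\ \OSC_{y\in\lambda(r,x)}\Phi_r(y,g)\ge\gamma\quad\text{for every }x\in\ZT,
\]
where $\OSC$ is the supremum minus the infimum. If $\Pi(f)=\infty$, one can take $\gamma=\infty$.
\end{theorem}

Thus \emph{$\lambda$ is admissible for a class $X\subset L^1(\ZT)$ closed under rearrangements if and only if $\Pi$ vanishes on all non-constant functions of $X$}. When admissibility fails, it fails through a function that diverges everywhere.

The same quantities govern the size of the maximal operator. Put $\bar f(s)=\frac1s\int_0^sf\dn$.

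\begin{theorem}\label{T-max}
For every $f\in L^1(\ZT)$ and $0<s\le1$,
\begin{equation}\label{herz}
\sup_{g\dn\le f\dn}\big(\Phi^*_\lambda(\cdot,g)\big)\dn(s)\ \asymp\ \bar f(s)+\sup_{\ell(\br)\ge s}\frac{J_0(f,\br)}{\ell(\br)},
\end{equation}
where the constants in both inequalities depend only on $C_\varphi$.
\end{theorem}

\begin{corollary}\label{C-weak}
For $1\le p<\infty$, the weak type $(p,p)$ norm of $\Phi_\lambda^*$ is comparable to $1+\sup_r\lambda(r)^{1/p}\|\varphi_r\|_q$, with constants depending only on $C_\varphi$.
\end{corollary}

The upper bound in this corollary is essentially contained in \cite{Saf,Thesis}. We turn to particular classes of functions. In the first statement we use the terminology of \cite{BS} and identify $\ZT$ with $(0,2\pi)$.

\begin{corollary}\label{C-ri}
Let $X$ be a rearrangement-invariant Banach function space on $\ZT$ with associate space $X'$, and let
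\[
\Pi_X=\lim_{\tau\to1}\sup_{\br\in\cS_\tau}\|\psi_\br\ZI_{(0,2\pi)}\|_{X'}.
\]
If $\Pi_X=\infty$, some non-negative $f\in X$ satisfies \eqref{blowup}. If $\Pi_X=0$, or if $\Pi_X<\infty$ and the norm of $X$ is absolutely continuous, then $\lambda$ is admissible for $X$.
\end{corollary}

A Young function is a convex left-continuous function $\Psi:[0,\infty)\to[0,\infty]$ with $\Psi(0)=0$ that is not identically $0$ or $\infty$ on $(0,\infty)$. Put $\widetilde\Psi(t)=\sup_{u\ge0}(tu-\Psi(u))$. The Orlicz space $L^\Psi$ consists of the constant multiples of functions $f$ with $\int_\ZT\Psi(|f|)<\infty$. The following criterion needs no $\Delta_2$-condition, and it covers $L^1$ and $L^\infty$ as well.

\begin{theorem}\label{T-Orl}
For any Young function $\Psi$, the function $\lambda$ is admissible for $L^\Psi$ if and only if
\begin{equation}\label{orl}
\lim_{\eps\to0}\limsup_{r\to1}\frac1{\eps\lambda(r)}\int_{\{\eps\lambda(r)|\varphi_r|>1\}}\widetilde\Psi\big(\eps\lambda(r)|\varphi_r(x)|\big)\,dx=0 .
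\end{equation}
If \eqref{orl} fails, then $\Phi_r(\cdot,f)$ is $\lambda(r)$-divergent everywhere for some $f\in L^\Psi$.
\end{theorem}

In Lorentz spaces, strings with different entries become indispensable, even for a classical kernel.

\begin{theorem}\label{T-Lor}
Let $\varphi_r=P_r^{(1/2)}$ and $1<p<\nu\le\infty$. Put $L(r)=\log\frac1{1-r}$ and
\[
\sigma_k=\sup\Big\{\frac{\lambda(r)}{(1-r)L(r)^p}:\ 2^k\le L(r)<2^{k+1}\Big\},\qquad \beta=\frac1{1-p/\nu}.
\]
Then $\lambda$ is admissible for $L^{p,\nu}$ if and only if $\sum_{k\ge1}\sigma_k^\beta<\infty$. If the series diverges, some $f\in L^{p,\nu}$ satisfies \eqref{blowup}.
\end{theorem}

The equivalence for $\nu=\infty$ is Brundin's result \cite{Bru1}.

Several of the ideas below have earlier sources. Separate treatment of the peak and the tail of a kernel is used in \cite{Car,KS,Saf}. Families of disjoint cubes are used in \cite{AKMP} to compute rearrangements of maximal functions. Averages of distribution functions appear in the work of Cavaliere, Cianchi, Pick and Slav\'ikov\'a \cite{CCPS} on Lebesgue points for rearrangement-invariant norms, where the threshold $\nu=p$ also occurs. Divergence for a rearrangement of a prescribed function was obtained by Stokolos \cite{Sto} for strong differentiation of integrals. Finally, condition \eqref{orl} and its proof are modelled on And\^o's weak compactness criterion \cite{And}.

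Section \ref{S-lem} contains the lemmas. Theorems \ref{T-conv} and \ref{T-div} are proved in Section \ref{S-dist}, and Theorem \ref{T-max} in Section \ref{S-max}. The last two sections deal with particular spaces and kernels.

\section{Auxiliary lemmas}\label{S-lem}

We use four standard facts from \cite[Chapters 2 and 3]{BS}.
\begin{itemize}
\item The Hardy--Littlewood inequality: $\int|fh|\le\int f\dn h\dn$.
\item If $w\ge0$ is non-increasing, then $f\mapsto\int f\dn w$ is subadditive.
\item Ryff's theorem: if $h\ge0$ is measurable on a non-atomic space of finite measure $\delta$, then $h=h\dn\circ\sigma$ almost everywhere for some measure preserving map $\sigma$ into $(0,\delta)$.
\item Riesz's inequality: $(Mf)\dn\le C\bar f$, where $M$ is the Hardy--Littlewood maximal operator and $C$ is an absolute constant.
\end{itemize}
For a function $h$ on a set $E$, let $\mu(h,E)$ be its distribution, that is, the measure $B\mapsto|\{x\in E:h(x)\in B\}|$ on $\ZR$. Every Borel measure on $\ZR$ of total mass $|E|$ is the distribution of some function on $E$.

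Since $\varphi_r^*$ is even and non-increasing on $[0,\pi]$, condition $\Phi3$ gives
\begin{equation}\label{decay}
\varphi_r^*(x)\le\frac{C_\varphi}{2|x|},\qquad
\{\lambda(r)|\varphi_r|>A\}\subset\Big\{|x|<\frac{C_\varphi\lambda(r)}{2A}\Big\}.
\end{equation}
For any string and any $1\le p<\infty$ we have
\begin{gather}
\|\psi_\br\|_1\le C_\varphi\ell(\br),\qquad d_\br(A)\le C_\varphi\ell(\br)/A,\label{mass}\\
\|\psi_\br\|_q\le\ell(\br)^{1/q}\max_j\lambda(r_j)^{1/p}\|\varphi_{r_j}\|_q,\label{qnorm}
\end{gather}
with equality in \eqref{qnorm} when all entries coincide. Let $[r]$ be the string that repeats $r$ exactly $\lfloor\pi/\lambda(r)\rfloor$ times, so that $\pi/2\le\ell([r])\le\pi$.

Given $A\ge C_\varphi$, we cut each kernel at height $A/\lambda(r)$:
\[
a_r=\sgn\varphi_r\cdot\min\{|\varphi_r|,A/\lambda(r)\},\qquad b_r=\varphi_r-a_r.
\]
The dependence on $A$ is omitted from the notation.

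\begin{lemma}\label{L-prop}
The functional $\Pi$ is subadditive and absolutely homogeneous, $\Pi(1)\le\pi C_\varphi$, and
\begin{equation}\label{cheb}
\|f\|_1\Pi(1)\le2\pi\,\Pi(f),\qquad \|f\|_1\|b_r\|_1\le4J_A(f,[r]).
\end{equation}
\end{lemma}

\begin{proof}
Each $J_A(\cdot,\br)$ is a seminorm, which gives the first two properties. The bound for $\Pi(1)$ follows from \eqref{mass}. If $A\ge C_\varphi$ and $\ell(\br)\le\pi$, then $(\psi_\br-A)_+$ vanishes on $(\pi,\infty)$. Chebyshev's inequality for two non-increasing functions on $(0,2\pi)$ then gives $2\pi J_A(f,\br)\ge\|f\|_1J_A(1,\br)$. This implies both parts of \eqref{cheb}, since $J_A(1,[r])=\ell([r])\|b_r\|_1$.
\end{proof}

The next lemma is standard. It shows that the truncated kernels $a_r$ never cause divergence.

\begin{lemma}\label{L-low}
Let $A\ge C_\varphi$ and $f\in L^1(\ZT)$. If $y\in\lambda(r,x)$, then
\[
\int_\ZT|a_r(y-u)f(u)|\,du\le6A\,Mf(x).
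\]
At every Lebesgue point $x$ of $f$,
\begin{equation}\label{leb}
\limsup_{r\to1,\ y\in\lambda(r,x)}|\Phi_r(y,f)-f(x)|\le\limsup_{r\to1,\ y\in\lambda(r,x)}\int_\ZT|b_r(y-u)|\,|f(u)-f(x)|\,du .
\end{equation}
\end{lemma}

\begin{proof}
If $y\in\lambda(r,x)$ and $|x-u|>2\lambda(r)$, then $|y-u|\ge|x-u|/2$. Hence $|a_r(y-u)|\le k_r(x-u)$, where
\[
k_r(t)=\frac A{\lambda(r)}\ZI_{\{|t|\le2\lambda(r)\}}+\varphi_r^*(|t|/2).
\]
The function $k_r$ is even and non-increasing on $[0,\pi]$, and $\|k_r\|_1\le4A+2C_\varphi\le6A$. It is therefore a superposition of indicators of arcs centred at $0$, and the first inequality follows. For the same reason, for any $\delta>0$,
\[
\int_\ZT k_r(x-u)|f(u)-f(x)|\,du\le6A\sup_{h\le\delta}\frac1{2h}\int_{x-h}^{x+h}|f(u)-f(x)|\,du+k_r(\delta)\|f-f(x)\|_1 .
\]
By $\Phi2$ we have $k_r(\delta)\to0$ as $r\to1$, so at a Lebesgue point the left side tends to $0$. Together with $\Phi1$ this proves \eqref{leb}.
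\end{proof}

For $0\le\tau<1$ define
\[
T_\tau f(x)=\sup_{r>\tau}\ \sup_{y\in\lambda(r,x)}\int_\ZT|b_r(y-u)f(u)|\,du .
\]

\begin{lemma}\label{L-cover}
Let $A\ge C_\varphi$, $f\in L^1(\ZT)$ and $t>0$. Then, with $\sup\varnothing=0$,
\[
|\{T_\tau f>t\}|\le6\sup\{\ell(\br):\ \br\in\cS_\tau,\ J_A(f,\br)>t\,\ell(\br)\}.
\]
\end{lemma}

\begin{proof}
The integral in the definition of $T_\tau$ is continuous in $y$. Hence $\{T_\tau f>t\}$ is the union of the open arcs $\{x:|x-y|<\lambda(r)\}$ over the pairs $(r,y)$, $r>\tau$, for which this integral exceeds $t$. Let $K$ be a non-empty compact subset of the union. The finite Vitali covering lemma gives pairwise disjoint arcs of the family, with parameters $(r_j,y_j)$, whose total length is at least $|K|/3$. The string $\br=(r_j)$ then lies in $\cS_\tau$, and $|K|\le6\ell(\br)$.

By \eqref{decay}, the function $b_{r_j}(y_j-\cdot)$ vanishes outside the $j$th arc. So the function $h=\sum_j\lambda(r_j)|b_{r_j}(y_j-\cdot)|$ satisfies $h\dn=(\psi_\br-A)_+$, and
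\[
t\,\ell(\br)<\int_\ZT|f|h\le J_A(f,\br).
\]
It remains to take the supremum over $K$.
\end{proof}

The last two lemmas supply all the lower bounds in the paper. Given $A,c>0$, an \emph{$(A,c)$-block} is a triple $(\rho,P,v)$ with the following properties: $0<\rho<1$; $P$ is a measurable subset of $\{\lambda(\rho)|\varphi_\rho|>A\}$ on which $\varphi_\rho$ has constant sign; and $v\ge0$ is a function on $P$ with
\[
\int_Pv\,|\varphi_\rho|=c .
\]

\begin{lemma}\label{L-cut}
Let $f\in L^1(\ZT)$ and $A,c>0$. Let $\br$ be any string and $\delta=d_\br(A)$. Then there is a finite, possibly empty, list of $(A,c)$-blocks $(\rho_i,P_i,v_i)$, where each $\rho_i$ is an entry of $\br$, such that
\begin{equation}\label{cut}
\sum_i\lambda(\rho_i)\ge\frac{J_A(f,\br)}{2c}-\ell(\br),\qquad\sum_i\mu(v_i,P_i)\le\mu\big(f\dn,(0,\delta)\big).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\delta>0$. Let $\Omega$ be the formal disjoint union of the sets $Q_j=\{\lambda(r_j)|\varphi_{r_j}|>A\}$; it has measure $\delta$. Apply Ryff's theorem to the function on $\Omega$ that equals $\lambda(r_j)|\varphi_{r_j}|$ on $Q_j$, and put $v=f\dn\circ\sigma$. Then $v$ has distribution $\mu(f\dn,(0,\delta))$, and
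\[
\sum_j\lambda(r_j)\int_{Q_j}v|\varphi_{r_j}|=\int_0^\delta f\dn\psi_\br\ge J_A(f,\br).
\]
One of the two parts of $Q_j$ on which $\varphi_{r_j}$ has constant sign carries at least half of the $j$th integral. Call it $Q_j'$, and put $m_j=\int_{Q'_j}v|\varphi_{r_j}|<\infty$. Since the measure $v|\varphi_{r_j}|\,dx$ has no atoms, $Q_j'$ contains $\lfloor m_j/c\rfloor$ disjoint sets on each of which the integral equals $c$. These sets, with $\rho=r_j$ and the restrictions of $v$, are our blocks.

They are disjoint in $\Omega$, which gives the second inequality in \eqref{cut}. The first follows from $\lfloor m_j/c\rfloor\ge m_j/c-1$.
\end{proof}

We now place the blocks on the circle. Each block gets two nearby positions, and we choose between them so that the rest of the function cannot cancel its contribution. This is why no control of the rest of the function is needed.

\begin{lemma}\label{L-sign}
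Let $A\ge16C_\varphi$ and $K\ge0$, and let $(\rho_i,P_i,v_i)$, $1\le i\le n$, be $(A,c)$-blocks. Let $I_i$ be non-overlapping closed arcs with $\lambda(\rho_i)/2\le|I_i|\le\lambda(\rho_i)$, and let $y_i,y_i'$ be the two points at distance $|I_i|/8$ from the centre of $I_i$. Then the $2n$ sets $y_i-P_i$ and $y_i'-P_i$ are pairwise disjoint. Denote their union by $W$.

Suppose that $h\in L^1(\ZT)$ satisfies
\[
h(y_i-t)=v_i(t),\qquad -K\le h(y_i'-t)\le0\qquad(t\in P_i,\ 1\le i\le n).
\]
Then there is $g\in\cE(h)$, equal to $h$ outside $W$, such that
\begin{equation}\label{sign}
|\Phi_{\rho_i}(y_i,g)-\Phi_{\rho_i}(y_i',g)|\ge c-\frac{24C_\varphi(c+KC_\varphi)}A,\qquad1\le i\le n.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{decay}, $|t|<|I_i|/16$ on $P_i$. So $y_i-P_i$ and $y'_i-P_i$ are disjoint and lie in the middle half of $I_i$.

Put $w_i(t)=h(y_i'-t)$ and define $e_i$ by
\[
e_i(y_i-t)=-e_i(y_i'-t)=\tfrac12\big(v_i(t)-w_i(t)\big),\qquad t\in P_i,
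\]
with $e_i=0$ elsewhere. Let $h_0=h-\sum_ie_i$. For any signs $\eps_i=\pm1$, the function $g=h_0+\sum_i\eps_ie_i$ is obtained from $h$ by interchanging its values on $y_i-P_i$ and $y_i'-P_i$ whenever $\eps_i=-1$. Thus $g\in\cE(h)$, and $g=h$ outside $W$.

We have $|\varphi_{\rho_i}|>A/\lambda(\rho_i)$ on $P_i$, and $|P_i|\le C_\varphi\lambda(\rho_i)/A$. Therefore
\begin{equation}\label{emass}
\|e_i\|_1=\int_{P_i}(v_i-w_i)\le\eta\,\lambda(\rho_i),\qquad\text{where }\eta=\frac{c+KC_\varphi}A .
\end{equation}

Write $D_i(g)=\Phi_{\rho_i}(y_i,g)-\Phi_{\rho_i}(y_i',g)$, and consider first $D_i(e_i)$. The contributions of $y_i-P_i$ to the first integral and of $y_i'-P_i$ to the second add up to $\int_{P_i}(v_i-w_i)\varphi_{\rho_i}$. This number has modulus at least $c$, because $\varphi_{\rho_i}$ has constant sign on $P_i$ and $w_i\le0$. In the two remaining contributions the kernel is evaluated at distance at least $|I_i|/8$ from $0$, where by \eqref{decay} its modulus is at most $8C_\varphi/\lambda(\rho_i)$. Hence \eqref{emass} gives
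\begin{equation}\label{diag}
|D_i(e_i)|\ge c-8C_\varphi\eta .
\end{equation}

Now let $j\ne i$ and $y\in\{y_i,y_i'\}$, so that $y\notin I_j$. If $u$ is in the middle half of $I_j$, a shortest arc from $y$ to $u$ contains one of the two outer quarters of $I_j$. By the monotonicity of $\varphi^*_{\rho_i}$,
\[
|\varphi_{\rho_i}(y-u)|\le\frac4{|I_j|}\int_{I_j}\varphi^*_{\rho_i}(y-z)\,dz .
\]
Using \eqref{emass} we get $|\Phi_{\rho_i}(y,e_j)|\le8\eta\int_{I_j}\varphi^*_{\rho_i}(y-z)\,dz$. Summation over $j$ and over both values of $y$ gives
\begin{equation}\label{off}
\sum_{j\ne i}|D_i(e_j)|\le16C_\varphi\eta .
\end{equation}

Finally, choose each $\eps_i$ so that $\eps_iD_i(e_i)D_i(h_0)\ge0$. Then
\[
|D_i(g)|\ge|D_i(e_i)|-\sum_{j\ne i}|D_i(e_j)|,
\]
and \eqref{sign} follows from \eqref{diag} and \eqref{off}.
\end{proof}

\section{The case of a given distribution}\label{S-dist}

\begin{proof}[Proof of Theorem \ref{T-conv}]
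Fix $A\ge C_\varphi$ and $0<\tau<1$, and put $S=\sup_{\br\in\cS_\tau}J_A(f,\br)$ and $m=\sup_{r>\tau}\|b_r\|_1$. By \eqref{leb}, the upper limit in the theorem is at most $T_\tau f(x)+m|f(x)|$ almost everywhere. Lemma \ref{L-cover} and \eqref{cheb} give
\[
|\{T_\tau f>t/2\}|\le\frac{12S}t,\qquad|\{m|f|>t/2\}|\le\frac{2m\|f\|_1}t\le\frac{8S}t .
\]
Add these bounds and take the infimum over $A$ and $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-div}]
We begin with a normalization. Let $a$ be a median of $f$, so that $\{f\le a\}$ and $\{f\ge a\}$ both have measure at least $\pi$. We claim that $\Pi(f-a)>0$. If $\Pi(1)=0$, this follows from $\Pi(f)\le\Pi(f-a)+|a|\Pi(1)$. If $\Pi(1)>0$, it follows from \eqref{cheb}, because $f$ is non-constant. Since $\Pi(1)$ is finite, we also have $\Pi(f-a)=\infty$ whenever $\Pi(f)=\infty$.

The maps $g\mapsto\pm(g-a)$ are isometries of $L^1(\ZT)$, and they do not change the oscillations in the theorem. So, by the subadditivity of $\Pi$, we may assume that
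\[
\Pi(f_+)>0,\qquad|\{f\le0\}|\ge\pi,
\]
with $\Pi(f_+)=\infty$ if $\Pi$ was infinite for the original function. Fix $K\ge0$ such that $|\{-K\le f\le0\}|>0$, and fix $c$ with $0<6\pi c<\Pi(f_+)$.

For $0<\tau<1$, let $U_\tau$ be the set of $g\in\cE(f)$ with the following property. There are finitely many closed arcs $I_i$ covering $\ZT$, numbers $\rho_i>\tau$ with $|I_i|\le\lambda(\rho_i)$, and points $y_i,y_i'\in I_i$, such that
\[
|\Phi_{\rho_i}(y_i,g)-\Phi_{\rho_i}(y_i',g)|>c/2\quad\text{for all }i.
\]
Each kernel is bounded, so $U_\tau$ is open in $\cE(f)$. We show that it is dense.

Let $g_0\in\cE(f)$, and let $A\ge16C_\varphi$ be so large that
\[
\frac{24C_\varphi(c+KC_\varphi)}A<\frac c2,\qquad\frac{\pi C_\varphi}A<\min\big\{|\{f>0\}|,\ |\{-K\le f\le0\}|\big\}.
\]
By the definition of $\Pi$, there is $\br\in\cS_\tau$ with $J_A(f_+,\br)>6\pi c$. Put $\delta=d_\br(A)$; by \eqref{mass}, $\delta\le\pi C_\varphi/A$. Lemma \ref{L-cut}, applied to $f_+$, gives $(A,c)$-blocks with $\sum_i\lambda(\rho_i)\ge2\pi$. Keep the shortest initial part of the list for which this inequality holds. Then $\sum_i\lambda(\rho_i)\le3\pi$, so $\ZT$ can be tiled by arcs $I_i$ of lengths $\kappa\lambda(\rho_i)$ with a common factor $\kappa\in[2/3,1]$. Let $y_i$, $y_i'$ and $W$ be as in Lemma \ref{L-sign}. By \eqref{cut} we have $\sum_i|P_i|\le\delta$.

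Choose a set $S_1\subset\{g_0>0\}$ of measure $\delta$ on which $g_0$ takes its largest values, so that
\[
\mu(g_0,S_1)=\mu\big((f_+)\dn,(0,\delta)\big).
\]
Choose also $S_2\subset\{-K\le g_0\le0\}$ with $|S_2|=\sum_i|P_i|$. Put $E=S_1\cup S_2\cup W$; then $|E|\le4\delta$.

We define a function $h$ in steps. Set $h(y_i-t)=v_i(t)$ for $t\in P_i$. On $\bigcup_i(y_i'-P_i)$, let $h$ be any function with values in $[-K,0]$ and distribution $\mu(g_0,S_2)$. Since $S_1$ and $S_2$ are disjoint, \eqref{cut} shows that
\[
\mu(h,W)\le\mu(g_0,S_1)+\mu(g_0,S_2)\le\mu(g_0,E).
\]
Thus $\mu(g_0,E)-\mu(h,W)$ is a non-negative measure of total mass $|E\setminus W|$. Let $h$ have this distribution on $E\setminus W$, and put $h=g_0$ outside $E$. Then $h\in\cE(f)$.

Lemma \ref{L-sign} now gives $g\in U_\tau$ that coincides with $g_0$ outside $E$. Consequently
\[
\|g-g_0\|_1\le2\int_0^{4\pi C_\varphi/A}f\dn .
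\]
The right side tends to $0$ as $A\to\infty$, so $U_\tau$ is dense.

By Baire's theorem, $\bigcap_{n\ge2}U_{1-1/n}$ is a dense $G_\delta$ set. Let $g$ belong to it, and let $x\in\ZT$. For each $n$, the point $x$ lies in one of the corresponding arcs $I_i$, and then $y_i,y_i'\in\lambda(\rho_i,x)$ with $\rho_i>1-1/n$. This proves the theorem with $\gamma=c/2$. If $\Pi(f_+)=\infty$, we intersect the sets obtained for $c=1,2,\dots$.
\end{proof}

\section{The maximal operator}\label{S-max}

\begin{proof}[Proof of Theorem \ref{T-max}]
We may assume that $f\ne0$. Take $A=48C_\varphi$. Denote by $G$ the left side of \eqref{herz}, and by $Q$ the supremum on its right side.

\emph{The upper bound.} The right side of \eqref{herz} is monotone in $f\dn$, so it suffices to consider $g=f$. By Lemma \ref{L-low}, $\Phi_\lambda^*(\cdot,f)\le6A\,Mf+T_0f$. Suppose that $\ell(\br)\ge s/12$, and let $\br'$ consist of twelve copies of $\br$. Then $\psi_{\br'}\ge\psi_\br$ and $\ell(\br')\ge s$, whence
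\[
J_A(f,\br)\le J_0(f,\br')\le12Q\,\ell(\br).
\]
So Lemma \ref{L-cover} gives $|\{T_0f>t\}|\le s/2$ for every $t>12Q$. By Riesz's inequality,
\[
\big(\Phi_\lambda^*(\cdot,f)\big)\dn(s)\le6A(Mf)\dn(s/2)+(T_0f)\dn(s/2)\le12AC\bar f(s)+12Q .
\]

\emph{The lower bound by $\bar f(s)$.} Let $I=[0,4s]$. By $\Phi1$ and $\Phi2$ we can fix $r$ such that $\Phi_r(x,\ZI_I)>1/2$ for all $x\in[s,3s]$. Put $g_n(u)=f\dn(nu\bmod4s)$ for $u\in I$, and $g_n=0$ elsewhere; then $g_n\dn\le f\dn$. The functions $g_n$ converge weakly in $L^1$ to $\bar f(4s)\ZI_I$, and $\varphi_r$ is bounded. Hence $\Phi_r(x,g_n)\to\bar f(4s)\Phi_r(x,\ZI_I)$ for every $x$. For large $n$ it follows that $\Phi_r(x,g_n)>\bar f(4s)/2$ on a set of measure greater than $s$. Thus
\begin{equation}\label{low1}
G\ge\bar f(4s)/2\ge\bar f(s)/8 .
\end{equation}

\emph{The lower bound by $Q$.} Let $\br$ be a string of length $\ell\ge s$. The function $\min\{\psi_\br,A\}$ is bounded by $A$, and by \eqref{mass} its integral is at most $A\ell$. Therefore
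\begin{equation}\label{low2}
J_0(f,\br)\le J_A(f,\br)+A\int_0^\ell f\dn\le J_A(f,\br)+A\ell\bar f(s).
\end{equation}
If $J_A(f,\br)>0$, apply Lemma \ref{L-cut} with $c=J_A(f,\br)/(6\ell)$. We get blocks with $\sum_i\lambda(\rho_i)\ge2\ell\ge2s$. Keep the shortest initial part of the list with $\sum_i\lambda(\rho_i)\ge2s$. This sum is then at most $2s+\pi<2\pi$, so there are non-overlapping arcs $I_i$ with $|I_i|=\lambda(\rho_i)$.

Put $h(y_i-t)=v_i(t)$ for $t\in P_i$, and $h=0$ elsewhere. By \eqref{cut}, $h\dn\le f\dn$. Lemma \ref{L-sign} with $K=0$ gives $g\in\cE(h)$ for which the differences in \eqref{sign} are at least $c/2$. Hence $\Phi_\lambda^*(x,g)\ge c/4$ on $\bigcup_iI_i$, a set of measure at least $2s$. This shows that $J_A(f,\br)\le24\ell G$. Combining it with \eqref{low1} and \eqref{low2}, we obtain $Q\le(24+8A)G$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C-weak}]
Let $B=\sup_r\lambda(r)^{1/p}\|\varphi_r\|_q$. By H\"older's inequality and \eqref{qnorm}, the right side of \eqref{herz} is at most $(1+B)s^{-1/p}\|f\|_p$. The range $1<s<2\pi$ follows by monotonicity, and the upper bound is proved.

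For the lower bound, first use \eqref{herz} with $f=1$ and $s=1$. Then use it with the one-term string $(r)$, with $s=\min\{\lambda(r),1\}\ge\lambda(r)/\pi$, and with a function $f$ such that $\|f\|_p=1$ and $\int f\dn\varphi_r\dn\ge\|\varphi_r\|_q/2$.
\end{proof}

\section{The case of $L^p$ and Orlicz spaces}

\begin{proof}[Proof of Corollary \ref{C-ri}]
Let $f\in X$, $A\ge C_\varphi$ and $\br\in\cS_\tau$. By \eqref{mass} and H\"older's inequality,
\[
J_A(f,\br)\le\|f\dn\ZI_{(0,\pi C_\varphi/A)}\|_X\,\|\psi_\br\ZI_{(0,2\pi)}\|_{X'} .
\]
Under either of the last two hypotheses this gives $\Pi(f)=0$, and Theorem \ref{T-conv} applies.

Let $\Pi_X=\infty$. For each $m\ge2$ there are a string $\br_m\in\cS_{1-1/m}$ and a non-increasing function $f_m\ge0$ on $(0,2\pi)$ with $\|f_m\|_X\le1$ and $\int f_m\psi_{\br_m}>4^m$. The function $f=\sum_m2^{-m}f_m$ belongs to $X$, and $J_A(f,\br_m)\ge2^m-A\|f\|_1$. So $\Pi(f)=\infty$; in particular, $f$ is not constant. By Theorem \ref{T-div}, some rearrangement of $f$ satisfies \eqref{blowup}.
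\end{proof}

\begin{proof}[Proof of Theorem \ref{T-Lp}]
(a) If $\ell(\br)\le\pi$, then by \eqref{mass} the restriction of $\psi_\br$ to $(2\pi,\infty)$ has $L^1$ and $L^\infty$ norms at most $\pi C_\varphi$, and hence $L^q$ norm at most $\pi C_\varphi$. So \eqref{qnorm}, which is an equality for the strings $[r]$, shows that $\Pi_{L^p}<\infty$ if and only if $\Lambda_p<\infty$. Now apply Corollary \ref{C-ri}.

(b) From \eqref{decay} and the definition of $b_r$ we get, for any $\delta>0$,
\[
\int_{|t|\le\delta\lambda(r)}|\varphi_r|-2\delta A\ \le\ \|b_r\|_1\ \le\int_{|t|\le C_\varphi\lambda(r)/(2A)}|\varphi_r| .
\]
Therefore $\limsup_{r\to1}\|b_r\|_1$ is at least $\Lambda_\infty$ for every $A$, and it tends to $\Lambda_\infty$ as $A\to\infty$.

For bounded $f$, the right side of \eqref{leb} is at most $2\|f\|_\infty\limsup_{r\to1}\|b_r\|_1$. If $\Lambda_\infty=0$, this gives convergence at every Lebesgue point. If $\Lambda_\infty>0$ and $0<|E|<2\pi$, then \eqref{cheb} gives $\Pi(\ZI_E)\ge|E|\Lambda_\infty/4>0$. We conclude by Theorem \ref{T-div}, since every rearrangement of $\ZI_E$ is the indicator of a set of the same measure.
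\end{proof}

\begin{proof}[Proof of Theorem \ref{T-Orl}]
Denote by $\omega_r(\eps)$ the expression under the limits in \eqref{orl}. It is non-decreasing in $\eps$, because $\widetilde\Psi$ is convex and $\widetilde\Psi(0)=0$. For every string,
\begin{equation}\label{lin}
\frac1\eps\int_{\{\eps\psi_\br>1\}}\widetilde\Psi(\eps\psi_\br)=\sum_j\lambda(r_j)\,\omega_{r_j}(\eps).
\end{equation}

Let $\int_\ZT\Psi(|f|)<\infty$, $A\ge1/\eps$ and $\br\in\cS_\tau$. Apply the inequality $tu\le\Psi(u)+\widetilde\Psi(t)$ on the set $\{\psi_\br>A\}$. By \eqref{mass} and \eqref{lin},
\[
J_A(f,\br)\le\frac1\eps\int_0^{\pi C_\varphi/A}\Psi(f\dn)+\pi\sup_{r>\tau}\omega_r(\eps).
\]
So $\Pi(f)\le\pi\limsup_{r\to1}\omega_r(\eps)$ for every $\eps>0$. Hence \eqref{orl} implies that $\Pi$ vanishes on $L^\Psi$, and Theorem \ref{T-conv} applies.

Suppose that \eqref{orl} fails, and put $\eps_k=2^{-k}/C_\varphi$, $k\ge1$. There are $\gamma>0$ and $r_k\to1$ with $\omega_{r_k}(\eps_k)>\gamma$. Let $\psi_k=\psi_{[r_k]}$ and $E_k=\{\eps_k\psi_k>1\}$. By \eqref{mass} and \eqref{lin},
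\[
E_k\subset(0,\pi),\qquad\int_{E_k}\widetilde\Psi(\eps_k\psi_k)>\gamma\eps_k .
\]
The function $\widetilde\Psi(t)$ is an increasing limit of maxima of $tu-\Psi(u)$ over finite sets of numbers $u$ that contain $0$. By monotone convergence, there is a simple function $u_k\ge0$, vanishing outside $E_k$, such that
\[
\Psi(u_k)\le\eps_k\psi_ku_k\quad\text{pointwise},\qquad\int\psi_ku_k>\gamma .
\]
Replacing $u_k$ by zero on a suitable set, we arrange that $\int\psi_ku_k=\gamma$. Then $\int\Psi(u_k)\le\gamma\eps_k$.

The function $f=\sup_ku_k$ on $(0,2\pi)$ satisfies $\int\Psi(f)\le\gamma\sum_k\eps_k<\infty$. It is not constant, since it is non-zero and vanishes on $(\pi,2\pi)$. If $\eps_k\le1/(2A)$, then $\psi_k-A\ge\psi_k/2$ on $E_k$, and so
\[
J_A(f,[r_k])\ge\int f\,(\psi_k-A)_+\ge\gamma/2.
\]
Thus $\Pi(f)>0$, and Theorem \ref{T-div} completes the proof.
\end{proof}

\section{Applications}

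We first treat the square root of the Poisson kernel. In this section implicit constants may depend on $p$ and $\nu$. For $L(r)\ge1$ we have
\begin{equation}\label{sqrt}
P_r^{(1/2)}(x)\asymp\frac1{L(r)\,(1-r+|x|)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T-Lor}]
Up to equivalent norms, $X=L^{p,\nu}$ is a rearrangement-invariant Banach function space with associate space $L^{q,\nu'}$, where $1/\nu+1/\nu'=1$ (see \cite[Chapter 4]{BS}). Put $\theta=\nu'/q$. Then $0<\theta<1$ and $(q-1)\theta=\beta(1-\theta)$. The usual expression of the Lorentz norm through the distribution function gives
\begin{equation}\label{lor}
\|\psi_\br\ZI_{(0,2\pi)}\|_{X'}^{\nu'}\asymp\int_0^\infty\big(t^q\min\{d_\br(t),2\pi\}\big)^\theta\,\frac{dt}t .
\end{equation}
Write $H_k=\sigma_k2^{k(p-1)}$.

Suppose that $\sum_k\sigma_k^\beta<\infty$. Let $\br$ be a string with $\ell(\br)\le\pi$ whose entries satisfy $L(r_j)\ge2^{k_0}$. Let $w_k$ be the sum of $\lambda(r_j)$ over the entries with $2^k\le L(r_j)<2^{k+1}$. By \eqref{sqrt},
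\[
d_\br(t)\le\frac Ct\sum_{k\ge k_0}w_k2^{-k}\,\ZI_{(0,CH_k)}(t).
\]
We use the subadditivity of $u\mapsto u^\theta$, the identity $2^{-k}H_k^{q-1}=\sigma_k^{q-1}$, and H\"older's inequality. They bound the integral in \eqref{lor} by a constant times
\begin{equation}\label{lorup}
\sum_{k\ge k_0}(w_k\sigma_k^{q-1})^\theta\le\pi^\theta\Big(\sum_{k\ge k_0}\sigma_k^\beta\Big)^{1-\theta}.
\end{equation}
Hence $\Pi_X=0$, and $\lambda$ is admissible by Corollary \ref{C-ri}.

Now suppose that the series diverges. If \eqref{blowup} holds for a smaller function $\lambda$, it holds for the original one. So we may replace $\lambda(r)$ by $\min\{\lambda(r),(1-r)L(r)^p\}$ and assume that $\sigma_k\le1$. Discard the indices with $\sigma_k<k^{-2}$. The series still diverges, and $H_k\to\infty$ along the remaining indices.

Among the indices with $H_k$ in a given interval $[2^n,2^{n+1})$ we have $\sigma_k\asymp2^n2^{-k(p-1)}$. The sum of $\sigma_k^\beta$ over them is therefore comparable to its first term. Keeping only that term for each $n$, we obtain a set $\mathcal K$ such that $\sum_{k\in\mathcal K}\sigma_k^\beta=\infty$ and the numbers $H_k$, $k\in\mathcal K$, lie in distinct dyadic intervals. For $k\in\mathcal K$ choose $r_k$ with
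\[
2^k\le L(r_k)<2^{k+1},\qquad\frac{\sigma_k}2\le\frac{\lambda(r_k)}{(1-r_k)L(r_k)^p}\le\sigma_k .
\]

Given $R\ge1$ and $k_0$, take a finite set $B\subset\mathcal K\cap[k_0,\infty)$ such that $S=\sum_{k\in B}\sigma_k^\beta$ lies in $[R,R+1]$. Let $\br$ contain each $r_k$, $k\in B$, exactly
\[
n_k=\Big\lfloor\frac{\sigma_k^\beta}{S\lambda(r_k)}\Big\rfloor
\]
times. Then $\ell(\br)\le1$. Since $\lambda(r_k)\le e^{-2^k}2^{(k+1)p}$ and $\sigma_k\ge k^{-2}$, we have $n_k\ge1$ once $k_0$ is large in terms of $R$.

By \eqref{sqrt}, there is $c_0>0$ such that $\lambda(r_k)\varphi_{r_k}(x)\ge c_0H_k$ for $|x|\le1-r_k$. So for $c_0H_k/2<t<c_0H_k$,
\[
d_\br(t)\ge2n_k(1-r_k)\gtrsim\frac{\sigma_k^{\beta-1}2^{-kp}}S,\qquad t^qd_\br(t)\gtrsim\frac{\sigma_k^{\beta+q-1}}S .
\]
No $t$ belongs to more than two of these intervals. For large $k_0$ we also have $d_\br(t)\le2\pi$ on them, by \eqref{mass}. As $(\beta+q-1)\theta=\beta$, the integral in \eqref{lor} is at least a constant times
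\[
S^{-\theta}\sum_{k\in B}\sigma_k^\beta=S^{1-\theta}\ge R^{1-\theta}.
\]
Letting first $k_0\to\infty$ and then $R\to\infty$, we get $\Pi_X=\infty$. Corollary \ref{C-ri} completes the proof.
\end{proof}

For a string $[r]$, the sum on the left of \eqref{lorup} has a single term, so such strings detect only $\sup_k\sigma_k$. If $\lambda(r)=(1-r)L(r)^p$ near $r=1$, the norms $\|\psi_{[r]}\ZI_{(0,2\pi)}\|_{X'}$ stay bounded as $r\to1$, and yet $\lambda$ is not admissible for any $L^{p,\nu}$ with $\nu>p$. Hence the strings in Corollary \ref{C-ri} cannot be restricted to those with equal entries.

Our last example shows that weak type in Corollary \ref{C-weak} cannot be improved to strong type, in contrast with the result of \cite{KaKr} for the square root kernel. For integers $1\le j\le n$ put $\delta=4^{-n}$, $\lambda=2^j\delta$, $\eps=2^{-j/p}$ and
\[
\varphi=\frac\eps{2\delta}\ZI_{[-\delta,\delta]}+\frac{1-\eps}{2\lambda}\ZI_{[-\lambda,\lambda]} .
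\]
Arrange the pairs $(n,j)$ in a sequence, and use the $m$th pair for $1-1/m<r\le1-1/(m+1)$. This gives an approximate identity of non-negative even kernels, non-increasing on $[0,\pi]$, with $\lambda(r)^{1/p}\|\varphi_r\|_q\le2$. For $f=\ZI_{[-4^{-n},4^{-n}]}$ we have $\Phi^*_\lambda(x,f)\ge2^{-j/p}$ whenever $|x|\le2^j4^{-n}$ and $1\le j\le n$. Therefore $\|\Phi_\lambda^*(\cdot,f)\|_p^p\ge\frac n2\|f\|_p^p$, and $\Phi_\lambda^*$ is unbounded on $L^p$.

\section*{Conclusion}

For an arbitrary approximate identity and an arbitrary function $\lambda$, three questions have been settled.
\begin{itemize}
\item[1.] Admissibility is characterized for every $L^p$, $1\le p\le\infty$, and for every Orlicz space.
\item[2.] For a non-constant $f\in L^1(\ZT)$, all rearrangements of $f$ converge almost everywhere if $\Pi(f)=0$, and a generic one diverges everywhere if $\Pi(f)>0$.
\item[3.] The best rearrangement estimate for $\Phi^*_\lambda$ is determined up to constants.
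\end{itemize}
These results concern regions whose sections are the arcs $\lambda(r,x)$. They do not address regions of Nagel--Stein type or convergence along a single curve, and they give no criterion for strong type $(p,p)$.

\end{document}
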